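\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Bounds for homoclinic and heteroclinic connections]
{Elementary bounds for homoclinic and heteroclinic connections in two
quadratic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gasull, Giacomini and Torregrosa obtained explicit bounds for the
heteroclinic bifurcation curve of a quadratic family and for the homoclinic
curve of the Bogdanov-Takens system, together with four terms of the
expansion of the latter. Their proofs rest on large symbolic computations.
We derive these results, on larger ranges of the parameter, from a single
comparison lemma for scalar equations. No resultants or Sturm sequences are
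needed, and all the calculations can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a family of planar systems with parameters $(n,b)$ is known to
have a homoclinic or heteroclinic connection along a curve $b=b^*(n)$, and
that we want to locate this curve. Gasull, Giacomini and
Torregrosa~\cite{GGT} did so for two quadratic families. They fit an
algebraic curve to the separatrices at a critical point, and prove that it
is without contact for suitable values of $b$ on either side of $b^*(n)$.
The cost lies in this last step. For the Bogdanov-Takens system it requires
resultants, and Sturm sequences of polynomials whose degrees are in the
hundreds.

The purpose of this paper is to prove their two main theorems without that
step. We proceed as follows. First we write the connection as one or two
solutions of an equation $v'=g(u)/v+f(u)$, where $g$ changes sign once. Then
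we observe that the \emph{defect} $v'-g/v-f$ of any trial curve of the same
shape cannot have a constant strict sign. Consequently the error in the
parameter is controlled by the size of the defect, and a rough upper bound
for this size is all that is needed. Finally, we make the defect small along
the whole curve, instead of very flat at a critical point. This only
requires divisions of polynomials of low degree.

These are the results.

\begin{theorem}\label{t1}
Let $b^*(n)$, $n>0$, be the value of $b$ at which the system
\begin{equation}\label{s1}
\dot x=y,\qquad \dot y=-x+by+xy-ny^2
\end{equation}
has its heteroclinic connection. For every $n\ge5$:
\begin{enumerate}[(i)]
\item $\displaystyle\Big|\frac1{4n}-b^*(n)\Big|<\frac1{8n^3}$,
\smallskip
\item $\displaystyle\Big|\frac1{4n}-\frac1{64n^3}-b^*(n)\Big|<\frac1{2n^5}$,
\smallskip
\item $\displaystyle\Big|\frac1{4n}-\frac1{64n^3}-\frac5{512n^5}-b^*(n)\Big|
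<\frac1{8n^7}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t2}
Let $b^*(n)$, $n>0$, be the value of $b$ at which the Bogdanov-Takens system
\begin{equation}\label{s2}
\dot x=y,\qquad \dot y=-n+by+x^2+xy
\end{equation}
has a saddle loop. There is a function $H$, analytic on $[0,\infty)$, such
that $b^*(n)=H(\sqrt n)$. In addition:
\begin{enumerate}[(i)]
\item For $0<n\le1$,
\[
\Big|\frac57\sqrt n+\frac{72}{2401}n-b^*(n)\Big|<\frac1{10}\,n^{5/4}.
\]
\item As $n\to0^+$,
\[
b^*(n)=\tfrac57n^{1/2}+\tfrac{72}{2401}n-\tfrac{30024}{45294865}n^{3/2}
-\tfrac{2352961656}{11108339166925}n^2+O(n^{5/2}).
\]
\end{enumerate}
\end{theorem}

In \cite{GGT} the three items of Theorem~\ref{t1} are stated for $n>14$,
$n>5$ and $n>26$, respectively. Theorem~\ref{t2}.(i) is stated there for
$n\le1/40$, with $11/4$ in place of $1/10$ (at $n=0$ both sides vanish).

From the literature on the two systems we only take the qualitative facts
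that define $b^*(n)$, recalled in Theorems~\ref{k1} and~\ref{k2}. The
analyticity of $H$ goes back to Perko~\cite{Per}, and we include the standard
proof. Our comparison lemma is a version of the classical monotonicity
argument behind rotated vector fields~\cite{Duff} and behind the minimax
formula of Hadeler and Rothe for the speed of a front~\cite{HR}. The closest
work after \cite{GGT} is \cite{ACQR,BK,GGPT}; it is discussed in
Subsection~\ref{rel}.

\section{The family with a heteroclinic connection}

The function to be estimated is defined by the following known result, see
\cite{CGL,Ro} and \cite[Sec.~2]{GGT}.

\begin{theorem}\label{k1}
Let $n>0$. The limit cycle of system~\eqref{s1} disappears at a value
$b=b^*(n)>0$ for which the semi-hyperbolic points at infinity in the
directions $(-1,0)$ and $(-n,-1)$ have a common separatrix in the finite
plane.
\end{theorem}

The next lemma is our tool for both families.

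\begin{lemma}\label{comp}
Let $f,g$ be continuous on an interval $(\alpha,\beta)$, bounded or not, and
assume that $g\ge0$ on $(\alpha,p]$ and $g\le0$ on $[p,\beta)$ for some
$p\in(\alpha,\beta)$. Let $V,v$ be $C^1$ functions with $vV>0$ and
\[
V'=\frac gV+f,\qquad v'=\frac gv+f+e .
\]
Suppose that $v-V$ tends to $0$ at $\beta$ and to $d_0\in\R$ at $\alpha$. If
the defect $e$ has no zeros, then $d_0\,e<0$.
\end{lemma}

\begin{proof}
Put $d=v-V$ and $\mu(u)=\exp\int_p^u g/(vV)$. Then $0<\mu\le1$ and
$(\mu d)'=\mu e$. If $e>0$, the function $\mu d$ increases strictly to $0$,
so it is negative. For $u<p$ we get $d(u)\le\mu(u)d(u)\le d(p)<0$, and hence
$d_0<0$. The case $e<0$ is symmetric.
\end{proof}

\subsection{Reduction to a scalar equation}

In the rest of this section $b=b^*(n)$.

\begin{lemma}\label{lien}
We have $b<n$. Moreover, with $k=\sqrt{1-b/n}$, the equation
\begin{equation}\label{abel}
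V'=\frac{1-k\exp u}{V}+2nk\sinh u
\end{equation}
has a positive solution on $\R$ with $V(-\infty)=0$ and $V(+\infty)=1/n$.
\end{lemma}

\begin{proof}
In the chart $X=y/x$, $Z=1/x$, the vector field multiplied by $Z$ is
\[
X'=X-nX^2+Z(bX-1-X^2),\qquad Z'=-XZ^2 .
\]
The two separatrices lie on center manifolds of $(0,0)$ and $(1/n,0)$, which
are graphs $X=Z+(n-b)Z^2+O(Z^3)$ and $X=1/n+O(Z)$. So at the beginning and at
the end of the connection, where $x\to-\infty$, we have respectively
\begin{equation}\label{ends}
y=1+\frac{n-b}x+O(x^{-2})\qquad\text{and}\qquad y=\frac xn+O(1),
\end{equation}
and these expansions can be differentiated. On the line $y=1$ we have
$\dot y=b-n$. For $b=n$ the first separatrix is this line, and for $b>n$ it
stays above it. Hence $b<n$, and the connection lies in $y<1$.

Write $1-y=k\exp u$. Then $\dot u=x+2nk\cosh u-2n+b$, so that
\[
\ddot u=1-k\exp u+2nk\,\dot u\sinh u .
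\]
Since $\dot u=\frac y{y-1}\frac{dy}{dx}$, it follows from \eqref{ends} that
$(u,\dot u)$ goes from $(-\infty,0^+)$ to $(+\infty,1/n)$. It remains to see
that $\dot u$ never vanishes. Otherwise, let $u_1$ and $u_2$ be the values of
$u$ at its first and last zeros. The sign of $\ddot u$ at these points gives
$u_2<-\log k<u_1$. The initial and final arcs of the orbit, which are
positive graphs over $(-\infty,u_1)$ and $(u_2,\infty)$, would then cross.
\end{proof}

Set
\begin{equation}\label{par}
\eta=\frac1{16n^2},\quad \theta=\frac\eta k,\quad
\lambda=\frac{1-k}{2\eta},\quad\text{so that}\quad
4nb=\lambda-\eta\lambda^2 .
\end{equation}
We use the variable $s=\tanh(u/2)\in(-1,1)$ and abbreviate $\sigma=1-s^2$.

\begin{proposition}\label{p1}
Let $w(s)$ be a polynomial such that $U=1+s+\theta\sigma w$ is positive on
$(-1,1)$. Then the polynomial $\sigma UU'-sw$ takes the value $\lambda$ at
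some point of $(-1,1)$.
\end{proposition}

\begin{proof}
The function $v=U/(2n)$ has the same limits as $V$ at $u=\pm\infty$. By
Lemma~\ref{comp}, its defect $e$ in \eqref{abel} has a zero. Using
$ds/du=\sigma/2$, $\exp u=(1+s)^2/\sigma$ and $\sinh u=2s/\sigma$, we find
\[
ve=2\eta\sigma UU'-1+k\,\frac{(1+s)^2-2sU}{\sigma}
=2\eta\,(\sigma UU'-sw-\lambda).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}

Let $n\ge5$, that is, $\eta\le1/400$. On $[-1,1]$ we have
$(1+s)\sigma\le6/5$ and $|s\sigma|\le2/5$. Proposition~\ref{p1} with $w=0$
gives $0<\lambda\le6/5$. Therefore $k\ge0.994$ and
\begin{equation}\label{th}
\theta<1.01\,\eta,\qquad
0<\theta^2-\eta^2=\theta^2(1-k^2)\le4\eta\lambda\theta^2<5\eta^3 .
\end{equation}

Now take $w=w_0+\theta w_1+\theta^2w_2$. Then
$U^2/2=\sum_{j=0}^4\theta^jQ_j$, where
\begin{gather*}
Q_0=\tfrac12(1+s)^2,\quad Q_1=(1+s)\sigma w_0,\quad
Q_2=(1+s)\sigma w_1+\tfrac12\sigma^2w_0^2,\\
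Q_3=(1+s)\sigma w_2+\sigma^2w_0w_1,\quad
Q_4=\sigma^2\big(w_0w_2+\tfrac12(w_1+\theta w_2)^2\big).
\end{gather*}
For $j=0,1,2$ we define $w_j$ and a constant $\lambda_j$ by the division
$\sigma Q_j'=sw_j+\lambda_j$. We obtain successively
\begin{align*}
w_0&=\sigma-s,&\lambda_0&=1,\\
Q_1&=2\sigma^2-\sigma+s(\sigma^2-\sigma),\\
w_1&=2\sigma-8\sigma^2+s\sigma(2-5\sigma),&\lambda_1&=0,\\
Q_2&=\tfrac12(9\sigma^2-31\sigma^3+11\sigma^4)+s(4\sigma^2-14\sigma^3),\\
w_2&=\sigma^2(-18+93\sigma-44\sigma^2)+10s+s\sigma(10-6\sigma+98\sigma^2),
&\lambda_2&=-10.
\end{align*}
Since $0\le\sigma\le1$, these expressions show that $|w_0|\le2$, $|w_1|\le8$
and $|w_2|\le31+10+\frac25\cdot102<82$. In particular
$U=(1+s)(1+\theta(1-s)w)$ is positive on $(-1,1)$. By Proposition~\ref{p1},
at some point of this interval
\[
\lambda=1-10\theta^2+\theta^3\sigma Q_3'+\theta^4\sigma Q_4' .
\]
The polynomials $Q_3$ and $Q_4$ have degrees at most $11$ and $20$ in $s$,
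and $|Q_3|\le115$, $|Q_4|\le200$. Bernstein's inequality states that
$\sqrt\sigma\,|Q'|\le\deg Q\cdot\max_{[-1,1]}|Q|$ on $[-1,1]$, for every
polynomial $Q$. Together with \eqref{th} it gives
\[
|\lambda-1+10\eta^2|\le1265\,\theta^3+4000\,\theta^4+50\,\eta^3<1400\,\eta^3 .
\]
Hence $|\lambda-1|<13.5\,\eta^2$ and $|\lambda^2-1|<30\,\eta^2$. By
\eqref{par},
\[
|4nb-1+\eta+10\eta^2|<1430\,\eta^3<2048\,\eta^3=\frac1{2n^6}.
\]
Dividing by $4n$ we get (iii). For $n\ge5$ we have
$\frac5{512}+\frac1{8n^2}<\frac12$ and $\frac1{64}+\frac1{2n^2}<\frac18$, so
(iii) implies (ii), and (ii) implies (i).\qed

\begin{remark}
For large $n$, equation \eqref{abel} is a slow-fast problem with a turning
point at $u=0$, and the connection is a canard. The division by $s$ is the
usual recursion for canard values, see \cite{ZS}. Proposition~\ref{p1}
supplies it with an explicit error bound.
\end{remark}

\section{The Bogdanov-Takens family}

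Here $b^*(n)$ is defined by the following fact, see \cite{Per}.

\begin{theorem}\label{k2}
For each $n>0$ there is exactly one value $b=b^*(n)$ for which
system~\eqref{s2} has an orbit homoclinic to the saddle $(\sqrt n,0)$.
\end{theorem}

Let us recall the shape of the loop. Orbits cross the $x$-axis upwards where
$|x|>\sqrt n$ and downwards where $|x|<\sqrt n$. So $x(t)$ has no maximum
above $\sqrt n$, and the loop lies in $x<\sqrt n$. Its first arc is a graph
in $y<0$ ending at a point $(x_1,0)$, and its last arc is a graph in $y>0$
starting at a point $(x_2,0)$, with $x_1,x_2<-\sqrt n$. If $x_1<x_2$, after
$(x_1,0)$ the orbit would pass above the last arc and never return to the
axis. Going backwards in time we exclude $x_2<x_1$ in the same way. Thus the
loop consists of two graphs over $[x_1,\sqrt n]$, one on each side of the
axis.

\subsection{An error bound from any trial loop}

Given $\delta>0$ and $0<P<3$, define $n$ and $C^*$ by
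\begin{equation}\label{rq}
r:=\frac{3\sqrt n}{98}=\frac{\delta(3-P)}2,\qquad
q:=\frac{b^*(n)+\sqrt n}{56}=\frac{\delta(7-C^*)}4 .
\end{equation}
Put $x=\sqrt n-98\delta(1-u)$ and $y=1372\,\delta^2V$; the numerical factors
only serve to shorten the fractions below. The two halves of the loop become
solutions $V_+>0>V_-$ of
\begin{equation}\label{abel2}
V'=\frac gV+7u-C^*,\qquad g=\frac{(1-u)(P-3u)}{6\delta},
\end{equation}
on an interval $(u_0,1)$ with $u_0<P/3$. They tend to $0$ at both ends.

Let $C$ be a number and let $\varphi,\psi$ be polynomials in $u$, with
$\psi>0$ on $[0,1]$. Our trial loop is
\begin{equation}\label{trial}
v^2-2Fv=G,\qquad F=-2u(1-u)\varphi,\qquad G=\frac{u(1-u)^2\psi}{3\delta}.
\end{equation}
Write $f=7u-C$, $h=f-F'$ and
\begin{align*}
R_1&=(3u-P)\varphi-\psi h,\\
R_2&=u(1-u)\psi'+(1-3u)\psi+3u-P+12\,\delta u\varphi\,(2h-f).
\end{align*}

\begin{proposition}\label{p2}
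With this notation,
\[
|C^*-C|\le M:=\sup_{0<u<1}
\left(\frac{2|R_1|}{\psi}+\frac{|R_2|}{\sqrt{12\,\delta u\psi}}\right).
\]
\end{proposition}

\begin{proof}
The branches $v_\pm=F\pm\sqrt{F^2+G}$ of \eqref{trial} satisfy $v_+>0>v_-$ on
$(0,1)$ and vanish at both ends. On each of them $(v-F)v'=F'v+G'/2$ and
$1/v=(v-2F)/G$. Hence
\begin{align*}
(v-F)\Big(v'-\frac gv-f\Big)
&=(v-2F)\Big(\frac{gF}G-h\Big)+\frac{G'}2-g-F(2h-f)\\
&=(v-2F)\frac{R_1}\psi+\frac{(1-u)R_2}{6\delta}.
\end{align*}
As $|v-F|\ge\max(|F|,\sqrt G)$, it follows that $|v'-g/v-f|\le M$.

The defect of $v_\pm$ in \eqref{abel2} is $(v_\pm'-g/v_\pm-f)+C^*-C$. If
$|C^*-C|>M$, both defects have everywhere the sign of $C^*-C$. We apply
Lemma~\ref{comp} on $(\max(0,u_0),1)$, with $p=P/3$. It shows that the limits
of $v_+-V_+$ and $v_--V_-$ at the left end have a positive product. But this
product is $v_+(u_0)v_-(u_0)\le0$ if $u_0\ge0$, and $V_+(0)V_-(0)<0$ if
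$u_0<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}.(i)}\label{first}

Let $0<n\le1$. Since $r\le3/98<29/900$, there is $\delta\in(0,1/30)$ with
$r=\delta-\delta^2$, and $\delta=r/(1-\delta)<\sqrt n/30$. Take
\[
P=1+2\delta,\quad C=3+\tfrac{12}7\delta,\quad
\psi=1+\delta(2-3u),\quad \varphi=1+\delta\big(\tfrac47-u\big).
\]
This value of $P$ agrees with \eqref{rq}. We get
$h=3u-1+\frac\delta7(42u^2-44u-4)$ and
\begin{align*}
R_1&=\tfrac{18}7\delta^2u(1-u)(5-7u),\\
R_2&=12\,\delta^2u(1-u)
\Big(\tfrac87-13u+\delta\big(\tfrac47-u\big)\big(\tfrac47-12u\big)\Big).
\end{align*}
On $[0,1]$ the last factor is at most $13$ in absolute value, and
$\sqrt u\,(1-u)\le1/2$. So $|R_2|\le78\,\delta^2\sqrt u$. Also
$|R_1|\le4\delta^2$ and $\psi\ge29/30$. Proposition~\ref{p2} gives
\[
|C^*-C|\le9\delta^2+23\,\delta^{3/2}\le25\,\delta^{3/2}.
\]
Therefore, by \eqref{rq},
\[
\big|q-r-\tfrac47r^2\big|
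=\big|\tfrac47\delta^3(2-\delta)+\tfrac14\delta(C-C^*)\big|<7\delta^{5/2}.
\]
Multiplying by $56$ we conclude that
\[
\Big|b^*(n)-\frac57\sqrt n-\frac{72}{2401}n\Big|
<\frac{392}{30^{5/2}}\,n^{5/4}<\frac1{10}\,n^{5/4},
\]
which is the desired inequality.\qed

\subsection{Analyticity of $H$}

We use two textbook facts about a saddle loop in an analytic family of planar
vector fields $\mathcal X$. The signed distance between the two separatrices,
measured on a transversal, is analytic in the parameters, by the stable
manifold theorem. Its derivative with respect to a parameter $\nu$ is a
nonzero multiple of the integral along the loop
\[
\int_{-\infty}^{\infty}
\exp\Big(-\int_0^\tau\operatorname{div}\mathcal X\Big)\,
\det(\mathcal X,\partial_\nu\mathcal X)\,d\tau,
\]
see \cite[Chap.~6]{Kuz}. Consider the family
\[
X'=Y,\qquad Y'=X^2-1+(\nu+\varepsilon X)Y .
\]
For $\varepsilon\ne0$ the change $x=\varepsilon^2X$, $y=\varepsilon^3Y$,
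$t=\tau/\varepsilon$ turns it into \eqref{s2} with $n=\varepsilon^4$ and
$b=\varepsilon\nu$. So it has a loop exactly when
$\nu=\nu(\varepsilon):=b^*(\varepsilon^4)/\varepsilon$. For $\varepsilon=0$
and $\nu=\nu(0):=0$ it has the loop
$X=1-3\operatorname{sech}^2(\tau/\sqrt2)$. On all these loops the above
integral is positive, because $\det(\mathcal X,\partial_\nu\mathcal X)=Y^2$.
By the Implicit Function Theorem, $\nu(\varepsilon)$ is analytic on $\R$. The
even analytic function $\varepsilon\nu(\varepsilon)$ is then of the form
$H(\varepsilon^2)$ with $H$ analytic on $[0,\infty)$, and
$b^*(n)=H(\sqrt n)$.\qed

\subsection{Proof of Theorem~\ref{t2}.(ii)}\label{second}

We add two orders to the trial loop of Subsection~\ref{first}. Let
$P,C,\psi,\varphi$ be cubic polynomials in $\delta$, and let a subscript $j$
on any expression built from them denote its coefficient of $\delta^j$. We
want $R_1$ and $R_2$ to be divisible by $\delta^4$. At order zero we keep
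$P_0=\psi_0=\varphi_0=1$ and $C_0=3$, so that $h_0=3u-1$. At order $j\ge1$
the conditions on $R_2$ and $R_1$ are
\begin{align*}
T\psi_j-P_j&=A_j:=-12u\,\big(\varphi\,(2h-f)\big)_{j-1},\\
S\varphi_j-C_j&=B_j:=(1-3u)\psi_j-P_j
-\sum_{i=1}^{j-1}(P_i\varphi_{j-i}+\psi_ih_{j-i}),
\end{align*}
where $h_j=2\big(u(1-u)\varphi_j\big)'-C_j$, and $T,S$ are the linear maps
\[
Tu^m=(m+1)u^m-(m+3)u^{m+1},\quad
Su^m=(2m+3)u^m-(2m+7)u^{m+1}.
\]
Both maps raise the degree by exactly one. So each equation is solved, like a
long division, from the leading coefficient downwards, and the remainder
gives $P_j$ or $C_j$. Since $A_j(0)=0$, we have $P_j=\psi_j(0)$.

For $j=1$ we recover the terms of Subsection~\ref{first}. Next,
\begin{align*}
A_2&=\tfrac17(-96u+1188u^2-1092u^3),\\
\psi_2&=\tfrac1{35}(-284-666u+1092u^2),\\
B_2&=\tfrac1{35}(636u+2010u^2-2646u^3),\\
\varphi_2&=\tfrac1{8085}(-26968-8372u+55566u^2),
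\qquad C_2=-\tfrac{26968}{2695},\\
h_2&=\tfrac1{8085}(26968+74384u+383628u^2-444528u^3),\\
A_3&=\tfrac8{385}(3664u-7476u^2-70591u^3+74403u^4),\\
\psi_3&=\tfrac1{5775}(254828+602082u+503736u^2-1488060u^3),\\
B_3&=\tfrac2{13475}(-703639u-2423345u^2+291354u^3+2835630u^4).
\end{align*}
There is no need to compute $\varphi_3$. The linear form
$\ell(u^m)=\frac{15}{(2m+3)(2m+5)}$ satisfies $\ell\circ S=0$ and
$\ell(1)=1$, so
\[
C_3=-\ell(B_3)=\tfrac{3224971096}{40465425}.
\]

For small $\delta>0$ we have $0<P<3$ and $\psi\ge1/2$ on $[0,1]$. The
polynomial $R_1$ is divisible by $\delta^4$, and $R_2$ is divisible by
$\delta^4u$ because $\psi(0)=P$. Hence $C^*=C+O(\delta^{7/2})$ by
Proposition~\ref{p2}, and \eqref{rq} becomes
\begin{align*}
r&=\delta-\delta^2+\tfrac{142}{35}\delta^3-\tfrac{18202}{825}\delta^4,\\
q&=\delta-\tfrac37\delta^2+\tfrac{6742}{2695}\delta^3
-\tfrac{806242774}{40465425}\delta^4+O(\delta^{9/2}).
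\end{align*}
Every small $r>0$ is obtained in this way. Eliminating $\delta$,
\[
q=r+\tfrac47r^2-\tfrac{1112}{2695}r^3-\tfrac{174293456}{40465425}r^4
+O(r^{9/2}).
\]
Since $b^*(n)=56q-\sqrt n$ and $r=3\sqrt n/98$, this is the expansion in
(ii), with remainder $O(n^{9/4})$. The remainder is analytic in $\sqrt n$ at
the origin, so it is in fact $O(n^{5/2})$.\qed

\subsection{Relation with earlier approaches}\label{rel}

We finish by comparing the argument with the work closest to it.

\begin{remark}
(i) The idea of locating $b^*(n)$ by means of algebraic loops is that of
\cite{GGT}. Loops quadratic in $y$ were used by Gasull, Giacomini,
P\'erez-Gonz\'alez and Torregrosa~\cite{GGPT} to prove Perko's conjectures.
They are again fitted at the saddle and certified by resultants and Sturm
sequences. The lower and upper bounds of \cite[Thm.~2]{GGPT} hold for all
$n>0$. Near $0$ they differ by a quantity of order $n$, so they do not give
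Theorem~\ref{t2}.(i).

(ii) The equations $R_1=R_2=0$ are a form of the known conditions for a
hyperelliptic curve to be invariant under a Li\'enard system, see \cite{Zol}
and \cite[Sec.~2]{QY}. Proposition~\ref{p2} says that an approximate solution
of these equations locates the loop, whatever the signs of the residuals.

(iii) The expansion of $b^*(n)$ can be generated to any order by the
nonlinear time transformation of Algaba, Chung, Qin and
Rodr\'{\i}guez-Luis~\cite{ACQR}, or by the Lindstedt-Poincar\'e scheme of
Bosschaert and Kuznetsov~\cite{BK}, which already works by polynomial
division. The recursion of Subsection~\ref{second} is a relative of these
algorithms. They expand the orbit in powers of $n^{1/4}$, and the term in
$n^2$ appears at the seventh order. Working with the sum and the product of
the two branches, we advance by a factor $\sqrt n$ at each step and need
three steps. To our knowledge those algorithms have not been used to obtain
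bounds on an explicit range of $n$, as in Theorem~\ref{t2}.(i).
\end{remark}

\end{document}
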